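\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Large values of the Rankin--Selberg and Ramanujan error terms]{Large values of the error terms in the\\ formulas of Rankin--Selberg and Ramanujan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda(n)$ be the divisor function, or the $n$-th Hecke eigenvalue of a holomorphic or Maass cusp form for the modular group, and let $E(x)$ be the error term in the asymptotic formula for $\sum_{n\leq x}\lambda(n)^2$. We prove unconditionally that
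\begin{equation*}
E(x)=\Omega_{\pm}\big(x^{3/8}(\log x)^{1/8-\varepsilon}\big)
\end{equation*}
for every $\varepsilon>0$. Thus $x^{-3/8}E(x)$ is unbounded in both directions. This improves the estimate $\Omega(x^{3/8})$ of K\"uhleitner and Nowak and of Lau, L\"u and Wu. The main tool is a quantitative form of the linear independence of fourth roots, in which the precision required is only singly exponential.
\end{abstract}

\maketitle

\section{Introduction}

This paper combines a resonance argument with a construction from transcendence theory to obtain omega results, of both signs, for two classical mean square formulas.

\subsection{The error term $E(x)$}
Let $\lambda(n)$ be either the divisor function $d(n)$, or the $n$-th normalized Hecke eigenvalue of a fixed Hecke cusp form $f$ for $\mathrm{SL}_2(\Z)$, holomorphic or Maass. Put $L(s)=\zeta(s)^3$ in the first case and $L(s)=L(s,\mathrm{sym}^2f)$ in the second. For $\re s>1$ we have
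\begin{equation*}
\sum_{n=1}^\infty\frac{\lambda(n)^2}{n^s}=\frac{Z(s)}{\zeta(2s)},\qquad\text{where}\qquad Z(s):=\zeta(s)L(s)=\sum_{n=1}^\infty\frac{b(n)}{n^s}.
\end{equation*}
For $x>0$ we define
\begin{equation*}
E(x)=\sum_{n\leq x}\lambda(n)^2-\Res_{s=1}\frac{Z(s)\,x^s}{\zeta(2s)\,s}\qquad\text{and}\qquad E^*(x)=\sum_{n\leq x}b(n)-\Res_{s=1}\frac{Z(s)\,x^s}{s}.
\end{equation*}
The main terms are multiples of $x$ for a cusp form, and $x$ times cubic polynomials in $\log x$ for the divisor function. Our object of study is $E(x)$. It is related to $E^*(x)$ by the absolutely convergent series
\begin{equation}\label{mobius}
E(x)=\sum_{m=1}^\infty\mu(m)\,E^*\Big(\frac{x}{m^2}\Big).
\end{equation}

\subsection{Earlier estimates}
The formula for $\sum_{n\leq x}d(n)^2$ was stated by Ramanujan \cite{Ra}, and Wilson \cite{Wi} proved it with $E(x)=O(x^{1/2+\varepsilon})$. For cusp forms, Rankin \cite{Rk} and Selberg \cite{Se} obtained $E(x)=O(x^{3/5})$, and this exponent was first lowered by Huang \cite{H1,H2}. In both cases the true exponent is expected to be $3/8$. In the opposite direction it is known that
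\begin{equation}\label{known}
E(x)=\Omega\big(x^{3/8}\big).
\end{equation}
For the divisor function this follows from a general theorem of K\"uhleitner and Nowak \cite{KN}, and for cusp forms it is due to Lau, L\"u and Wu \cite{LLW} (see also the introduction of \cite{H1}). As far as we know, it has remained open whether $E(x)=O(x^{3/8})$.

Much more is known for Dirichlet series that have non-negative coefficients and a functional equation of the standard type. For instance, when $Z(s)=\zeta(s)^4$, the work of Szeg\H{o} and Walfisz \cite{SW} gives
\begin{equation}\label{piltz}
E^*(x)=\Omega_\pm\big((x\log x)^{3/8}\big).
\end{equation}
Results of this kind have been refined by Soundararajan \cite{So}, and recently by Lamzouri \cite{La}, Karak and Mahatab \cite{KM}, and Roy, Sahoo and Vatwani \cite{RSV}. Their theorems do not cover the quotient $Z(s)/\zeta(2s)$. Nor can one transfer them by inverting \eqref{mobius}, because the series $\sum_m (m^{-2})^{3/8}$ diverges.

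\subsection{Large values of $E(x)$}
We show that $x^{-3/8}E(x)$ moves away from its local mean by a power of $\log x$, upwards and downwards, in every dyadic interval. Fix a smooth function $w\geq 0$ with compact support in $(1,2^{1/4})$ and with integral $1$, and put
\begin{equation*}
\mathcal{M}(X)=\int_0^\infty\frac{E(Xu^4)}{(Xu^4)^{3/8}}\,w(u)\dd u.
\end{equation*}

\begin{theorem}\label{main}
Let $\varepsilon>0$ be fixed. For all sufficiently large $X$, and for each choice of sign,
\begin{equation*}
\max_{X\leq x\leq 2X}\pm\bigg\{\frac{E(x)}{x^{3/8}}-\mathcal{M}(X)\bigg\}\geq(\log X)^{1/8-\varepsilon}.
\end{equation*}
In particular, $\max_{X\leq x\leq 2X}|E(x)|\geq X^{3/8}(\log X)^{1/8-\varepsilon}$.
\end{theorem}

The size of $\mathcal{M}(X)$ depends on the zeros of $\zeta(2s)$. Whatever their position, we obtain the following improvement of \eqref{known}.

\begin{corollary}\label{omega}
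For every $\varepsilon>0$ we have
\begin{equation*}
E(x)=\Omega_\pm\big(x^{3/8}(\log x)^{1/8-\varepsilon}\big).
\end{equation*}
\end{corollary}

Under the Riemann hypothesis (RH), both signs can be localized.

\begin{corollary}\label{rh}
Let $\varepsilon>0$ be fixed. If RH holds, then for all sufficiently large $X$ and each choice of sign,
\begin{equation*}
\max_{X\leq x\leq 2X}\pm E(x)\geq X^{3/8}(\log X)^{1/8-\varepsilon}.
\end{equation*}
\end{corollary}

In view of \eqref{piltz}, we expect that $1/8$ can be replaced by $3/8$. We have not been able to prove this.

\smallskip

Our proof depends on a Diophantine result. For a positive rational number $r$, let $H(r)$ be the larger of its numerator and denominator in lowest terms. By a \emph{class} we mean a coset of the subgroup of fourth powers in the multiplicative group of positive rationals.

\begin{theorem}\label{roots}
Let $0<\varepsilon<1$, let $N$ be sufficiently large in terms of $\varepsilon$, and let $h\geq 1$ and $\omega_1,\dots,\omega_N\in\R$ be arbitrary. Consider the positive rationals $r$ with $H(r)\leq e^h$ such that
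\begin{equation*}
\big|r^{1/4}-(e_1\omega_1+\dots+e_N\omega_N)\big|\leq\exp\big(-hN^{2+\varepsilon}\big)
\end{equation*}
for some $e_1,\dots,e_N\in\{-1,0,1\}$. These rationals lie in fewer than $N^{1+\varepsilon}$ classes.
\end{theorem}

For a single linear form in $N$ radicals, the known effective lower bounds are doubly exponential in $N$; see \cite{AFIT} for recent work. This is why omega results based on Kronecker's theorem, such as those of Corr\'adi and K\'atai \cite{CK}, gain less than any power of $\log x$. Theorem \ref{roots} says nothing about an individual form. It only excludes that very many forms are small at once, and this is enough for our purpose.

\subsection{Sketch of the proof}
Inserting the Vorono\"i series of $E^*$ in \eqref{mobius} leads to the formal expansion
\begin{equation*}
\frac{E(t^4)}{t^{3/2}}\sim 2\re\bigg\{\kappa\sum_{m,n\geq1}\frac{\mu(m)\,b(n)}{m^{3/4}\,n^{5/8}}\,e^{8\pi i\,(n/m^2)^{1/4}t}\bigg\},
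\end{equation*}
with a constant $\kappa\neq0$. Section \ref{conv} gives a rigorous substitute. The coefficients have both signs and the frequencies are dense in $(0,\infty)$. Hence a resonator tuned to some of the frequencies may also pick up many others, and their contribution cannot be discarded by positivity.

Our resonator is a Riesz product, as in Bohr and Jessen's proof of Kronecker's theorem \cite{BJ}. It contains a small parameter that damps the terms of higher order, a device familiar from the theory of Sidon sets \cite{Dr}. The product is non-negative for either sign of this parameter, and so it detects large values of either sign. We apply Theorem \ref{roots} twice: first to choose the frequencies, and then to limit the number of other frequencies that resonate with them.

Theorem \ref{roots} is proved by the classical scheme of auxiliary polynomial and extrapolation. The field generated by the fourth roots may have exponentially large degree. To avoid losing this degree in Liouville's inequality, we extrapolate over a Galois-stable lattice, which makes a positive proportion of the conjugates small. A related use of a group generated by conjugates, to make an interpolation determinant small at every embedding, appears in work of G.~V. and D.~V. Chudnovsky \cite{CC} on linear forms in logarithms. In our setting the positive proportion comes from Bourgain's theorem on $\Lambda(p)$-sets \cite{Bo}.

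\smallskip

We write $s=\sigma+i\tau$, and $p$ denotes a prime. Maxima of discontinuous functions are understood as suprema. Implied constants may depend on $\lambda$, $w$ and $\varepsilon$, except in Section \ref{dioph}, where they are absolute.

\section{A convolution formula}\label{conv}

We first recall some standard facts. The function $Z(s)$ is holomorphic except at $s=1$, grows polynomially in vertical strips, and satisfies
\begin{equation}\label{fe}
Z(s)=\gamma(s)Z(1-s),\qquad\gamma(s)=\pi^{4s-2}\prod_{j=1}^4\frac{\Gamma\big((1-s+\nu_j)/2\big)}{\Gamma\big((s+\nu_j)/2\big)},
\end{equation}
with constants $\nu_j$ such that $\re\nu_j\geq0$ (see \cite{GJ} and \cite[Chapter 5]{IK}). The function $b(n)$ is multiplicative and non-negative, with $b(p)=\lambda(p)^2$, and
\begin{equation}\label{coeff}
b(n)\ll n^{1/4},\qquad\sum_{n\leq x}b(n)^2\ll x^{1+\varepsilon},\qquad\sum_{p\leq x}b(p)\log p\geq(1+o(1))\,x.
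\end{equation}
For the divisor function these estimates are classical. For cusp forms, the first follows from the bound $|\lambda(n)|\leq d(n)n^{7/64}$ of Kim and Sarnak \cite{KS} (or from Deligne's bound in the holomorphic case). The second follows from the Rankin--Selberg bound for the mean square of the coefficients of $L(s)$, and the third from the prime number theorem for $Z(s)$ \cite{LY}.

The approximate functional equation and the mean value theorem for Dirichlet polynomials \cite[Theorems 5.3 and 9.1]{IK} give $\int_U^{10U}|L(\sigma+i\tau)|^2\dd\tau\ll U^{3/2+\varepsilon}$ for $\frac12\leq\sigma\leq1$ and $U\geq1$. Together with Weyl's bound for $\zeta(s)$, this yields
\begin{equation}\label{second}
\int_U^{10U}|Z(\sigma+i\tau)|^2\dd\tau\ll U^{11/6+\varepsilon}.
\end{equation}

For a positive rational $r$ we define
\begin{equation}\label{cdef}
c(r)=\sum_{\substack{m,n\geq1\\ n/m^2=r}}\frac{\mu(m)\,b(n)}{m^{3/4}\,n^{5/8}}.
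\end{equation}
By \eqref{coeff}, the term with index $m$ is $O(r^{-3/8}m^{-3/2})$, so the series converges absolutely.

\begin{lemma}\label{weights}
Let $\varepsilon>0$. The coefficients $c(r)$ have the following properties.
\begin{enumerate}[(i)]
\item We have $c(r)\ll H(r)^{-3/8}$.
\item The sum of $|c(r)|$ over the union of any $M$ classes is $O(M^{3/8+\varepsilon})$.
\item There are an integer $Q\geq1$ and a set $\mathcal{P}$ of primes such that $|c(p/Q^2)|\gg p^{-5/8}$ for $p\in\mathcal{P}$, and $\mathcal{P}$ has at least $x^{1-o(1)}$ elements up to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=a/q$ in lowest terms, and let $m_0$ be the product of the primes dividing $q$. If $c(r)\neq0$, then $q\mid m_0^2$, and the non-zero terms in \eqref{cdef} have $m=m_0l$ and $n\geq al^2$ for some integer $l\geq 1$. Therefore
\begin{equation*}
c(r)\ll\sum_{l\geq1}(m_0l)^{-3/4}(al^2)^{-3/8}\ll(aq)^{-3/8},
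\end{equation*}
which proves (i).

By multiplicativity, $c(r)=\prod_pc_p(v_p(r))$, where
\begin{equation*}
c_p(v)=p^{-5v/8}\big(b(p^v)-p^{-2}\,b(p^{v+2})\big),
\end{equation*}
with the convention that $b(p^v)=0$ for $v<0$. Thus $c_p(v)=0$ for $v<-2$ and $c_p(v)\ll p^{-3v/8}$ for $v\geq2$, while
\begin{equation}\label{local}
c_p(-2)=-p^{-3/4},\quad c_p(-1)\ll p^{-9/8},\quad c_p(0)=1+O(p^{-3/2}),\quad c_p(1)=\frac{b(p)+O(p^{-5/4})}{p^{5/8}}.
\end{equation}
Put $C_p(j)=\sum_{v\equiv j\ (\mathrm{mod}\ 4)}|c_p(v)|$. Then $C_p(0)=1+O(p^{-3/2})$, and $C_p(j)\ll(1+b(p))\,p^{-5/8}$ for $j=1,2,3$. A class $\mathfrak{c}$ is determined by the residues of the $v_p(r)$ modulo $4$. Hence, for $8/5<\theta\leq2$, the second estimate in \eqref{coeff} gives
\begin{equation*}
\sum_{\mathfrak{c}}\bigg(\sum_{r\in\mathfrak{c}}|c(r)|\bigg)^{\theta}=\prod_p\sum_{j=0}^3C_p(j)^\theta<\infty.
\end{equation*}
By H\"older's inequality the sum in (ii) is $O(M^{1-1/\theta})$, and we take $\theta$ close to $8/5$.

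For (iii), let $Q$ be the product of the finitely many primes with $c_p(0)=0$. Then $c(1/Q^2)\neq0$ by \eqref{local}, and $c(p/Q^2)=c(1/Q^2)\,c_p(1)/c_p(0)$ for $p\nmid Q$. We let $\mathcal{P}$ be the set of sufficiently large primes with $b(p)\geq1/2$, so that the lower bound follows from \eqref{local}. By \eqref{coeff}, the sum of $b(p)\log p$ over $p\in\mathcal{P}$, $p\leq x$, exceeds $x/3$ for large $x$. The Cauchy--Schwarz inequality and the second estimate in \eqref{coeff} now give the required count.
\end{proof}

Let $T$ be large. For real $\xi$ we put
\begin{equation*}
F(t)=\frac{E(t^4)}{t^{3/2}},\qquad I(\xi)=\int_0^\infty F(Tu)\,e^{-8\pi i\xi Tu}\,w(u)\dd u,\qquad W(\xi)=\int_0^\infty e^{-8\pi i\xi u}\,w(u)\dd u.
\end{equation*}
Note that $I(0)=\mathcal{M}(T^4)$ and $I(-\xi)=\overline{I(\xi)}$, and that $|W(\xi)|\leq W(0)=1$. For $\xi>0$, let $\mathcal{R}(\xi)$ be the set of positive rationals $r$ with denominator at most $T^{1/6}$ such that $|r^{1/4}-\xi|\leq T^{-1/2}$.

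\begin{proposition}\label{formula}
There is a constant $\kappa\neq0$ such that, for all sufficiently large $T$ and all $\xi>0$ with $|\log\xi|\leq(\log T)^{3/4}$, the set $\mathcal{R}(\xi)$ has at most one element and
\begin{equation*}
I(\xi)=\kappa\sum_{r\in\mathcal{R}(\xi)}c(r)\,W\big(T(\xi-r^{1/4})\big)+O\big(T^{-1/25}\big).
\end{equation*}
\end{proposition}

\begin{proof}
We have $\xi=T^{o(1)}$, so every $r\in\mathcal{R}(\xi)$ satisfies $|r-\xi^4|\leq T^{-1/2+o(1)}$. Distinct rationals with denominators at most $T^{1/6}$ differ by at least $T^{-1/3}$. This proves the first assertion.

Put $U=\xi T=T^{1+o(1)}$ and
\begin{equation*}
V(s)=\int_0^\infty(Tu)^{4s-3/2}\,e^{-8\pi iUu}\,w(u)\dd u.
\end{equation*}
The phase is stationary only when $\tau=2\pi Uu$. For bounded $\sigma$ and any fixed $A>0$, the second derivative test and repeated integration by parts give
\begin{equation}\label{V}
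V(s)\ll T^{4\sigma-3/2}\times
\begin{cases}
U^{-1/2},&\text{if } U\leq\tau\leq10U,\\
(U+|\tau|)^{-A},&\text{otherwise.}
\end{cases}
\end{equation}
By \eqref{mobius} and Perron's formula, we have $I(\xi)=\sum_m\mu(m)I_m$, where
\begin{equation}\label{Im}
I_m=\frac{1}{2\pi i}\int_{(\sigma)}Z(s)\,m^{-2s}\,V(s)\,\frac{\mathrm{d}s}{s}\qquad(0<\sigma<1).
\end{equation}

\smallskip
\noindent\emph{Step 1: the terms with $m>T^{11/12}$.}
We take $\sigma=\frac12+1/\log T$ and sum under the integral sign. The series $S(s)=\sum_{m>T^{11/12}}\mu(m)m^{-2s}$ is $O(\log T)$, and the mean value theorem of Montgomery and Vaughan gives
\begin{equation*}
\int_U^{10U}|S(\sigma+i\tau)|^2\dd\tau\ll\sum_{m>T^{11/12}}\frac{U+m}{m^{4\sigma}}\ll T^{1/12+o(1)}.
\end{equation*}
By \eqref{second}, \eqref{V} and the Cauchy--Schwarz inequality, these terms contribute
\begin{equation*}
\ll T^{1/2}\,U^{-3/2}\,T^{11/12+1/24+o(1)}=T^{-1/24+o(1)}.
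\end{equation*}

\smallskip
\noindent\emph{Step 2: an expansion of $I_m$ for $m\leq T^{11/12}$.}
We move the line in \eqref{Im} to $\sigma=-2$. The residue $Z(0)V(0)$ is negligible by \eqref{V}. We then apply \eqref{fe} and expand $Z(1-s)$ in its Dirichlet series.

Let $\mathcal{G}(z)=\Gamma(z)e^{i\pi z/2}$. By Stirling's formula, as $\tau\to+\infty$, each of the functions $\gamma(s)/s$ and $(8\pi)^{4s}\mathcal{G}(\frac32-4s)$ equals $(\tau/2\pi)^{1-4s}e^{4i\tau}$ times an asymptotic series in $1/\tau$ with non-zero constant term. Also $\mathcal{G}(z-1)=-i\,\mathcal{G}(z)/(z-1)$. Hence there are constants $a_0\neq0,a_1,\dots,a_7$ such that
\begin{equation}\label{stirling}
\frac{\gamma(s)}{s}=(8\pi)^{4s}\sum_{j=0}^7a_j\,\mathcal{G}\big(\tfrac32-j-4s\big)+O(\tau)\qquad(\sigma=-2,\ \tau\geq1).
\end{equation}
We may use the main term of \eqref{stirling} on the whole line, since all the functions involved grow polynomially and \eqref{V} holds. The resulting error in $I_m$ is $O(m^4\,T^{-19/2}\,U^{3/2})=O(T^{-4})$.

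Next, for $a,y>0$ and a smooth function $g$ with compact support in $(0,\infty)$, we have
\begin{equation*}
\frac{1}{2\pi i}\int_{(a)}\mathcal{G}(z)\,y^{-z}\bigg(\int_0^\infty g(u)u^{-z}\dd u\bigg)\mathrm{d}z=\int_0^\infty g(u)\,e^{iyu}\dd u.
\end{equation*}
This follows from the formula $e^{-v}=\frac1{2\pi i}\int_{(a)}\Gamma(z)v^{-z}\dd z$ with $v=yue^{-i\phi}$, on integrating against $g$ and letting $\phi$ increase to $\pi/2$. We apply it with $z=\frac32-j-4s$ and $y=8\pi\alpha T$, where $\alpha=(n/m^2)^{1/4}$. This gives
\begin{equation}\label{voronoi}
I_m=\frac{(8\pi)^{3/2}}{4}\sum_{j=0}^7\sum_{n=1}^\infty\frac{b(n)}{m^{3/4}\,n^{5/8}}\,\frac{a_j}{(8\pi\alpha T)^j}\int_0^\infty e^{8\pi i(\alpha-\xi)Tu}\,\frac{w(u)}{u^j}\dd u+O(T^{-4}).
\end{equation}
We set $\kappa=(8\pi)^{3/2}a_0/4$.

\smallskip
\noindent\emph{Step 3: summation over $m\leq T^{11/12}$.}
Let $\delta=10^{-4}$. Since $\alpha T\geq n^{1/4}$, integration by parts shows that the terms in \eqref{voronoi} with $|\alpha-\xi|>T^{-1+\delta}$ are negligible. Consider the remaining pairs $(m,n)$ with $M\leq m<2M$, where $M\leq T^{11/12}$. They satisfy $n=M^2T^{o(1)}$. Each $m$ occurs in $O(1+M^2T^{-1+2\delta})$ pairs, and each $n$ occurs in $O(1)$ pairs. By \eqref{coeff} and the Cauchy--Schwarz inequality, the sum over these pairs satisfies
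\begin{equation}\label{pairs}
\sum_{(m,n)}\frac{b(n)}{m^{3/4}\,n^{5/8}}\ll\frac{T^{o(1)}}{M^2}\,\big(M+M^3T^{-1+2\delta}\big)^{1/2}\,M\ll T^{2\delta}\bigg(\frac1M+\frac MT\bigg)^{1/2}.
\end{equation}
Therefore the range $T^{1/12}<m\leq T^{11/12}$ contributes $O(T^{-1/24+3\delta})$. For $m\leq T^{1/12}$, the terms with $j\geq1$ carry an extra factor $(\alpha T)^{-1}=T^{-1+o(1)}$, and by \eqref{pairs} they contribute $O(T^{-1/2})$. Restoring some negligible terms, we arrive at
\begin{equation*}
I(\xi)=\kappa\sum_{m\leq T^{1/12}}\ \sum_{\substack{n\geq1\\|\alpha-\xi|\leq T^{-1/2}}}\frac{\mu(m)\,b(n)}{m^{3/4}\,n^{5/8}}\,W\big(T(\xi-\alpha)\big)+O\big(T^{-1/25}\big).
\end{equation*}
The pairs in this sum are exactly those with $m\leq T^{1/12}$ and $n/m^2\in\mathcal{R}(\xi)$. Finally, if $r\in\mathcal{R}(\xi)$, the terms with $m>T^{1/12}$ in \eqref{cdef} add up to $O(r^{-3/8}T^{-1/24})=O(T^{-1/25})$.
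\end{proof}

\section{The resonator}\label{resonator}

In this section and the next we assume Theorem \ref{roots}, whose proof in Section \ref{dioph} is independent of the rest of the paper. Fix $0<\varepsilon<1/100$, let $T$ be sufficiently large, and put
\begin{equation}\label{param}
N=\big\lfloor(\log T)^{1/(3+2\varepsilon)}\big\rfloor,\qquad\rho=\exp\big(-N^{2+2\varepsilon}\big).
\end{equation}
For $\be=(e_1,\dots,e_N)\in\{-1,0,1\}^N$, let $|\be|$ be the number of its non-zero entries.

\subsection{Choice of the frequencies}
Let $Q$ and $\mathcal{P}$ be as in Lemma \ref{weights}.

\begin{lemma}\label{choice}
There are primes $p_1,\dots,p_N\in\mathcal{P}$, all at most $N^{1+3\varepsilon}$, such that the vector $\omega$ with entries $\omega_j=(p_j/Q^2)^{1/4}$ has the following properties.
\begin{enumerate}[(i)]
\item We have $\rho\leq|\be\cdot\omega|\leq N^2$ for every non-zero $\be\in\{-1,0,1\}^N$.
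\item For every interval $\mathcal{J}$ of length less than $\rho$, we have $\sum_{\be\cdot\omega\in\mathcal{J}}2^{-|\be|}\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are more than $N^{1+2\varepsilon}$ primes $p\in\mathcal{P}$ up to $N^{1+3\varepsilon}$. The corresponding numbers $p/Q^2$ lie in distinct classes and satisfy $H(p/Q^2)\leq N^2$. Among their fourth roots, choose a maximal family for which all non-trivial combinations with coefficients in $\{-1,0,1\}$ have absolute value at least $\rho$. By maximality, each of the fourth roots is within $\rho$ of a combination of this family with coefficients in $\{-1,0,1\}$.

If the family had fewer than $N$ members, we could complete it with zeros and contradict Theorem \ref{roots} with $h=2\log N$. Hence we may select $N$ of its members. This proves (i), the upper bound being trivial.

By (i), the $2^N$ subset sums $\omega(A)=\sum_{j\in A}\omega_j$ are $\rho$-separated. So at most $2^N$ pairs of subsets $(A,A')$ satisfy $\omega(A)-\omega(A')\in\mathcal{J}$. Each $\be$ is the difference of the indicator vectors of exactly $2^{N-|\be|}$ pairs, and (ii) follows.
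\end{proof}

By (i) and \eqref{param}, Proposition \ref{formula} applies to $\xi=|\be\cdot\omega|$ for every $\be\neq0$. Let $\mathcal{C}$ be the union of the corresponding sets $\mathcal{R}(\xi)$. It consists of the rationals whose fourth roots resonate with our frequencies.

\begin{lemma}\label{closure}
We have
\begin{equation*}
\sum_{r\in\mathcal{C}}|c(r)|\ll N^{3/8+\varepsilon}.
\end{equation*}
\end{lemma}

\begin{proof}
The set $\mathcal{C}$ has at most $3^N$ elements. By Lemma \ref{weights} (i), those with $H(r)>e^{3N}$ contribute $O(3^Ne^{-9N/8})=O(1)$. By \eqref{param} we have $T^{-1/2}\leq\exp(-3N^{3+\varepsilon})$. Thus Theorem \ref{roots}, with $h=3N$, shows that the other elements lie in fewer than $N^{1+\varepsilon}$ classes. We conclude by Lemma \ref{weights} (ii), applied with $\varepsilon/2$.
\end{proof}

\subsection{Construction of the Riesz product}
Choose $\phi=(\phi_1,\dots,\phi_N)\in\R^N$ so that $I(\omega_j)=e^{i\phi_j}|I(\omega_j)|$. For $-1\leq\eta\leq1$ we define
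\begin{equation}\label{riesz}
R_\eta(t)=\prod_{j=1}^N\big(1+\eta\cos(8\pi\omega_jt+\phi_j)\big)=\sum_{\be\in\{-1,0,1\}^N}\Big(\frac\eta2\Big)^{|\be|}e^{-i\be\cdot\phi}\,e^{-8\pi i(\be\cdot\omega)t}.
\end{equation}
This function is non-negative. Since $2^N$ and $1/\rho$ are both $T^{o(1)}$, Lemma \ref{choice} (i) and the rapid decay of $W$ give
\begin{equation}\label{mass}
\int_0^\infty R_\eta(Tu)\,w(u)\dd u=1+O(T^{-4}).
\end{equation}

\section{Proof of Theorem \ref{main}}

We take $T=X^{1/4}$ and keep the notation of Section \ref{resonator}. From \eqref{riesz} we obtain
\begin{equation}\label{expand}
\int_0^\infty F(Tu)\,R_\eta(Tu)\,w(u)\dd u=\mathcal{M}(X)+\eta\sum_{j=1}^N|I(\omega_j)|+\sum_{|\be|\geq2}\Big(\frac\eta2\Big)^{|\be|}e^{-i\be\cdot\phi}\,I(\be\cdot\omega).
\end{equation}

\subsection{The terms of first order}
We have $\mathcal{R}(\omega_j)=\{p_j/Q^2\}$. By Proposition \ref{formula} and Lemma \ref{weights} (iii),
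\begin{equation}\label{first}
\sum_{j=1}^N|I(\omega_j)|=|\kappa|\sum_{j=1}^N|c(p_j/Q^2)|+O\big(NT^{-1/25}\big)\gg N^{1-5(1+3\varepsilon)/8}\geq N^{3/8-2\varepsilon}.
\end{equation}

\subsection{The terms of higher order}
By Proposition \ref{formula}, the last sum in \eqref{expand} is
\begin{equation*}
\ll\eta^2\sum_{r\in\mathcal{C}}|c(r)|\sum_{\substack{\be\neq0\\ r\in\mathcal{R}(|\be\cdot\omega|)}}2^{-|\be|}\ +\ \eta^2\,2^N\,T^{-1/25}.
\end{equation*}
In the inner sum, $\be\cdot\omega$ lies in one of two intervals of length $2T^{-1/2}<\rho$. This sum is therefore at most $2$, by Lemma \ref{choice} (ii). Lemma \ref{closure} now gives
\begin{equation}\label{higher}
\sum_{|\be|\geq2}\Big(\frac\eta2\Big)^{|\be|}e^{-i\be\cdot\phi}\,I(\be\cdot\omega)\ll\eta^2N^{3/8+\varepsilon}.
\end{equation}

\subsection{Conclusion}
We choose $\eta=\pm N^{-4\varepsilon}$. The trivial bound $F(Tu)\ll T^3$ gives $\mathcal{M}(X)\ll T^3$. Combining \eqref{mass}, \eqref{expand}, \eqref{first} and \eqref{higher}, we find that
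\begin{equation*}
\int_0^\infty\pm\big\{F(Tu)-\mathcal{M}(X)\big\}\,R_\eta(Tu)\,w(u)\dd u\gg N^{3/8-6\varepsilon}.
\end{equation*}
The weight $R_\eta(Tu)w(u)$ is non-negative and has integral $1+o(1)$. On its support, $x=(Tu)^4$ lies in $[X,2X]$. Hence
\begin{equation*}
\max_{X\leq x\leq2X}\pm\bigg\{\frac{E(x)}{x^{3/8}}-\mathcal{M}(X)\bigg\}\gg(\log X)^{(3/8-6\varepsilon)/(3+2\varepsilon)}.
\end{equation*}
The exponent tends to $1/8$ as $\varepsilon\to0$, which proves the first assertion. The second follows by choosing the sign for which $\pm\mathcal{M}(X)\geq0$. \qed

\section{Proof of Theorem \ref{roots}}\label{dioph}

Suppose that $M=\lceil N^{1+\varepsilon}\rceil$ rationals $r_1,\dots,r_M$, in distinct classes, satisfy the conditions of the theorem. Write $\alpha_n=r_n^{1/4}$, and choose $\be_n\in\{-1,0,1\}^N$ such that
\begin{equation}\label{approx}
|\alpha_n-\be_n\cdot\omega|\leq\exp\big(-hN^{2+\varepsilon}\big).
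\end{equation}
We write $|z|$ for the Euclidean norm of a complex vector $z$.

\subsection{Selection of the roots}
Let $G$ be the Galois group of $\Q(i,\alpha_1,\dots,\alpha_M)$ over $\Q(i)$, with its uniform probability measure. The maps $\chi_n(g)=g(\alpha_n)/\alpha_n$ are characters of $G$ with values in $\{\pm1,\pm i\}$. If $\chi_n=\chi_{n'}$, then $\alpha_n/\alpha_{n'}\in\Q(i)\cap\R=\Q$, and so $n=n'$. Thus the $\chi_n$ are orthonormal.

Bourgain's theorem \cite[Theorem 1]{Bo} states the following. Given $\theta>2$ and $M$ mutually orthogonal functions $\chi_n$ bounded by $1$ on a probability space, there is a set of at least $M^{2/\theta}$ indices on which
\begin{equation}\label{bourgain}
\Big\|\sum_nz_n\chi_n\Big\|_{L^\theta}\leq C(\theta)\,|z|
\end{equation}
for all complex coefficients $z_n$. We define $\theta$ by $2(1+\varepsilon)/\theta=1+\varepsilon/3$. After relabelling, \eqref{bourgain} holds for the indices $n\leq J$, where
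\begin{equation*}
J=\big\lceil N^{1+\varepsilon/3}\big\rceil.
\end{equation*}
From now on we use only these indices, and we put $\alpha=(\alpha_1,\dots,\alpha_J)$.

The sum in \eqref{bourgain} has mean square $|z|^2$. At least three quarters of this comes from the elements $g\in G$ for which
\begin{equation}\label{large}
\bigg|\sum_{n=1}^Jz_n\chi_n(g)\bigg|\geq\frac{|z|}{2}.
\end{equation}
By H\"older's inequality and \eqref{bourgain}, the proportion of such elements is at least a constant $c_0>0$ that depends only on $\varepsilon$.

\subsection{Small linear forms}
Let $N'=\lceil N(\log N)^2\rceil$. Since $2^{N'}>(2N'+1)^N$, any $N'$ of the vectors $\be_n$ have two equal subset sums. They therefore satisfy a non-trivial linear relation with coefficients in $\{-1,0,1\}$. We record such a relation, discard one index that occurs in it, and repeat. This produces $k=J-N'$ linearly independent relations. Let $A$ be the $k\times J$ matrix with these relations as rows. It has rank $k$, and by \eqref{approx},
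\begin{equation}\label{small}
\|A\alpha\|_\infty\leq J\exp\big(-hN^{2+\varepsilon}\big).
\end{equation}

\subsection{The auxiliary polynomial}
We put
\begin{equation*}
D=100Jk,\qquad\Delta=\big\lceil J(\log J)^2\big\rceil,\qquad Y=hJ^2(\log J)^2,\qquad\mathcal{S}=\big\{z\in\Z[i]^J:|z|\leq2J\big\}.
\end{equation*}
To a polynomial $P\in\Z[y_1,\dots,y_k]$ of total degree at most $D$ we attach the polynomial $P_A(x)=P(Ax)$ in $J$ variables, and the numbers
\begin{equation*}
\beta(z)=P_A(z_1\alpha_1,\dots,z_J\alpha_J)\qquad(z\in\Z[i]^J).
\end{equation*}
The group $G$ acts on $\Z[i]^J$ by the isometries $gz=(\chi_n(g)z_n)_{n\leq J}$, and
\begin{equation}\label{equiv}
g\big(\beta(z)\big)=\beta(gz).
\end{equation}
Let $q_n$ be the denominator of $r_n$, and put $q=(q_1\cdots q_J)^\Delta\leq e^{2Y}$. Suppose that $P_A$ has degree less than $\Delta$ in each variable. Then $q\beta(z)$ is an algebraic integer, and its norm to $\Q(i)$ is a Gaussian integer. By \eqref{equiv}, in this case
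\begin{equation}\label{liouville}
\beta(z)\neq0\quad\Longrightarrow\quad\prod_{g\in G}|q\,\beta(gz)|\geq1.
\end{equation}

\begin{lemma}\label{aux}
There is a non-zero $P\in\Z[y_1,\dots,y_k]$ of total degree at most $D$, with coefficients of size $e^{O(Y)}$, such that $P_A$ has degree less than $\Delta$ in each variable and $\beta(z)=0$ for all $z\in\mathcal{S}$.
\end{lemma}

\begin{proof}
The number of coefficients of $P$ is $\mathcal{N}=\binom{D+k}{k}$, and $(100J)^k\leq\mathcal{N}\leq2^{D+k}=e^{O(Y)}$. The unit cubes centred at the points of $\mathcal{S}$ lie in a ball of radius $3J$ in $\R^{2J}$. Since $(J-k)\log J=o(J)$, we have
\begin{equation*}
\#\mathcal{S}\leq\frac{\pi^J(3J)^{2J}}{J!}\leq(80J)^J\leq\frac{\mathcal{N}}{16}.
\end{equation*}
Let $\partial_n$ denote differentiation in the direction of the $n$-th column of $A$. The condition on the degrees of $P_A$ holds if $\partial_n^\Delta P=0$ for all $n\leq J$. The total number of coefficients of these $J$ polynomials is
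\begin{equation*}
J\binom{D-\Delta+k}{k}\leq J\mathcal{N}\exp\Big(-\frac{\Delta k}{D+k}\Big)\leq\frac{\mathcal{N}}{8}.
\end{equation*}
Consider these coefficients together with the real and imaginary parts of $\beta(z)$ for $z\in\mathcal{S}$. They are at most $\mathcal{N}/4$ real linear forms in the coefficients of $P$. If the latter lie in $\{0,1,\dots,B\}$, then each form has absolute value at most
\begin{equation*}
\mathcal{N}B\max\big\{D^\Delta,(2J^2e^h)^D\big\}\leq Be^{C_1Y},
\end{equation*}
with an absolute constant $C_1$.

We take $B=\lceil5qe^{C_1Y}\rceil$, and divide the range of each form into at most $B^2$ intervals of length $1/(2q)$. Since $B^{\mathcal{N}/2}<(B+1)^{\mathcal{N}}$, there are two different polynomials for which every form falls in the same interval. Let $P$ be their difference. The coefficients of $\partial_n^\Delta P$ are integers of absolute value at most $1/2$, so they vanish. Moreover $|q\beta(z)|<1$ for all $z\in\mathcal{S}$. As $\mathcal{S}$ is stable under $G$, \eqref{liouville} shows that $\beta$ vanishes on $\mathcal{S}$.
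\end{proof}

\subsection{Extrapolation}
Let $P$ be given by Lemma \ref{aux}. We claim that $\beta(z)=0$ for all $z\in\Z[i]^J$ with $|z|\leq JD$. For such $z$, the point $A(z_n\alpha_n)_{n\leq J}$ lies in the polydisc of radius $J^2De^h$. On this polydisc, $P$ and its first derivatives are bounded by $e^{O(Y)}$.

Suppose that the claim fails, and take a counterexample $z$ with $|z|$ minimal. Then $|z|>2J$. Let $g\in G$ satisfy \eqref{large}, so that $\Sigma=\sum_nz_n\chi_n(g)$ has modulus greater than $J$. Choose $u\in\{\pm1,\pm i\}$ with $\re(\bar u\Sigma)\geq|\Sigma|/\sqrt2$, and put $z'=gz-(u,\dots,u)$. Then
\begin{equation*}
|z'|^2=|z|^2-2\re(\bar u\Sigma)+J<|z|^2,
\end{equation*}
and so $\beta(z')=0$ by minimality. The numbers $\beta(gz)$ and $\beta(z')$ are values of $P$ at two points of the polydisc which differ by $uA\alpha$. By \eqref{small},
\begin{equation*}
|\beta(gz)|\leq\exp\big(O(Y)-hN^{2+\varepsilon}\big).
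\end{equation*}
This holds for a proportion at least $c_0$ of the elements of $G$. For the others we have $|\beta(gz)|\leq e^{O(Y)}$. Therefore \eqref{liouville} implies that
\begin{equation*}
c_0\,hN^{2+\varepsilon}\ll Y\ll hN^{2+2\varepsilon/3}(\log N)^2,
\end{equation*}
which is false when $N$ is large in terms of $\varepsilon$. The claim follows.

In particular, $P_A$ vanishes on the grid $\prod_{n\leq J}\{0,\alpha_n,\dots,D\alpha_n\}$. Its degree is at most $D$, so it vanishes identically. Since $A$ has rank $k$, this forces $P=0$, a contradiction. \qed

\section{Proof of the corollaries}

For both proofs we put $\widetilde w(s)=\int_0^\infty u^{4s-3/2}\,w(u)\dd u$. This is an entire function, and it decays rapidly in vertical strips.

\subsection{Proof of Corollary \ref{omega}}
By Theorem \ref{main}, it is enough to show that each of the inequalities $\mathcal{M}(X)\geq-1$ and $\mathcal{M}(X)\leq1$ holds for arbitrarily large $X$. If not, then $\mathcal{M}(X)$ has constant sign and $|\mathcal{M}(X)|>1$ for all large $X$. For $\sigma>1$, a change of variables gives
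\begin{equation}\label{mellin}
\int_1^\infty\mathcal{M}(X)\,X^{3/8-s}\,\frac{\mathrm{d}X}{X}=\widetilde w(s)\int_1^\infty\frac{E(x)}{x^{s+1}}\dd x+\Psi(s),
\end{equation}
where $\Psi$ is entire. The integral on the right equals $Z(s)/(s\,\zeta(2s))$ minus its principal part at $s=1$. Since $\zeta(2s)$ has no positive real zeros, the right-hand side of \eqref{mellin} is holomorphic near the positive real axis. By Landau's theorem \cite[Lemma 15.1]{MV}, the integral on the left converges at $s=3/8$. This contradicts the assumption that $|\mathcal{M}(X)|>1$ for all large $X$. \qed

\subsection{Proof of Corollary \ref{rh}}
Under RH, the function $1/\zeta(2s)$ is holomorphic and of polynomial growth for $\sigma\geq1/3$. Perron's formula then gives
\begin{equation*}
\mathcal{M}(X)=\frac{1}{2\pi i}\int_{(1/3)}\frac{Z(s)}{\zeta(2s)}\,X^{s-3/8}\,\widetilde w(s)\,\frac{\mathrm{d}s}{s}\ll X^{-1/24}.
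\end{equation*}
It remains to apply Theorem \ref{main} with $\varepsilon/2$ in place of $\varepsilon$. \qed

\end{document}
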